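\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{theo}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Raman amplification for a three waves NLS system]{Raman amplification and complete pump depletion for a Schr\"odinger system with three waves interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time dynamics of the planar Schr\"odinger system with three waves interaction that models Raman amplification in a plasma. Its coupling is a long range term of the type $|u|^2$, whose effect is not a phase correction. We identify the asymptotic dynamics, a nonlocal system in logarithmic time, and we prove that each of its smooth solutions supported in an annulus, of any size, describes a true solution. If the signal runs ahead of the pump, we show that the pump loses all of its mass, more slowly than any power of time. As a consequence, every scattering pump wave, large or small, can be completely depleted by a perturbation which is arbitrarily small in $H^1\cap L^2(|x|^2dx)$. The signal then carries away the scattering state of the pump, and a plasma wave of almost the same mass is left at nearly zero velocity.
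\end{abstract}

\keywords{NLS system; long range scattering; Raman amplification; instability}
\subjclass[2020]{35Q55, 35B40, 35B35}
\maketitle

\section{Introduction}

This paper is about the three-component system
\begin{equation}\label{sys}
\begin{cases}
i\partial_t\psi_1+\Delta\psi_1+\mu|\psi_1|^{p-2}\psi_1+\psi_3\overline\psi_2=0,\\
i\partial_t\psi_2+\Delta\psi_2+\mu|\psi_2|^{p-2}\psi_2+\psi_3\overline\psi_1=0,\\
i\partial_t\psi_3+\Delta\psi_3+\mu|\psi_3|^{p-2}\psi_3+\psi_1\psi_2=0,
\end{cases}
\qquad x\in\R^2,
\end{equation}
where $\mu\in\R$ and the power $p>4$ is mass-supercritical. Colin, Colin, and Ohta \cite{CCO} introduced it as a model of Raman amplification, with $\mu=1$ and a constant $\alpha>0$ in front of the quadratic terms. Multiplying their unknown by $\alpha$ gives \eqref{sys} with $\mu=\alpha^{2-p}$. The purely quadratic system, $\mu=0$, is allowed as well.

The Cauchy problem is locally well-posed in $H^1$ and in $\Sigma=\{u\in H^1: xu\in L^2\}$, see \cite{CT}. Writing $\vec\psi=(\psi_1,\psi_2,\psi_3)$, the flow preserves
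\begin{gather*}
E(\vec\psi)=\sum_{j=1}^3\Big(\frac12\|\nabla\psi_j\|_2^2-\frac\mu p\|\psi_j\|_p^p\Big)-\re\int\psi_1\psi_2\overline\psi_3,\\
Q_1(\vec\psi)=\|\psi_1\|_2^2+\|\psi_3\|_2^2,\qquad Q_2(\vec\psi)=\|\psi_2\|_2^2+\|\psi_3\|_2^2.
\end{gather*}
We call $\psi_3$ the \emph{pump}, $\psi_2$ the \emph{signal}, and $\psi_1$ the \emph{plasma wave}. Whatever mass the pump loses is gained by each of the other two waves. Raman amplification is this transfer, triggered by a small seed. Our purpose is to prove that it takes place, that it can be total, and to describe it for all large times.

\medskip
Most of the literature on \eqref{sys} concerns standing waves. For mass-subcritical powers, the standing wave $(0,0,e^{i\omega t}u)$ is stable for weak coupling and unstable for strong coupling \cite{CCO,CCO1}, and there are stable vector standing waves \cite{AH}. For mass-supercritical powers, Forcella, Luo, Yang, and Yang \cite{FLYY} obtained a stable set of ground states and sufficient conditions for global existence. Their work, which is our starting point, leaves open what the global solutions do. Small data scattering in the energy space is ruled out by the coupling, see \cite{FLY}.

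In the plane a quadratic term is of long range, and its effect depends on the coefficients $1/2m_j$ of the three Laplacians. Under the mass resonance $m_3=m_1+m_2$, the asymptotic dynamics is an ordinary differential equation at each frequency, see Hayashi, Li, and Naumkin \cite{HLN}, Ogawa and Uriya \cite{OU}, and recently Masaki and Uriya \cite{MU}. Terms of the types $u^2$ and $\overline u^2$ oscillate, and there are wave operators on suitable final data \cite{MTT}. In \eqref{sys} the masses are equal, and $\psi_3\overline\psi_2$ is of the remaining type, $|u|^2$. This type is excluded from the long range theory for homogeneous nonlinearities \cite{MM}, and it obstructs free asymptotics, as shown by Shimomura and Tsutsumi \cite{ST}. For \eqref{sys} the obstruction reads $\widehat\varphi_2\widehat\varphi_3=0$ for any scattering state $\vec\varphi$, see Proposition \ref{prop:obs}. As far as we know, no asymptotic description was available for a pump and a signal which travel together, even for small amplitudes.

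\begin{Def}\rm
Let $X$ be $H^1$ or $\Sigma$. A solution $\vec\psi$ \emph{scatters in $X$ to $\vec\varphi$} if it exists for all large $t$ and $e^{-it\Delta}\vec\psi(t)\to\vec\varphi$ in $X$ as $t\to+\infty$. A \emph{scattering pump wave} in $X$ is a solution $(0,0,u)\in C([0,\infty),X)$ which scatters in $X$. In this case
\begin{equation}\label{nls}
i\partial_tu+\Delta u+\mu|u|^{p-2}u=0 .
\end{equation}
\end{Def}

We now introduce the asymptotic system. Fix $0<r_0<r_1$, let $\Omega=\{r_0\le|y|\le r_1\}$, and write $y=r\omega$ with $|\omega|=1$. Given $f_2,f_3\in C^\infty(\R^2,\mathbb C)$ supported in $\Omega$, let $B=(B_2,B_3)(\tau,y)$ solve
\begin{equation}\label{red}
\partial_\tau B_2=\frac{\overline nB_3}{4r},\qquad
\partial_\tau B_3=-\frac{nB_2}{4r},\qquad
n(\tau,r\omega)=\int_r^\infty(B_3\overline B_2)(\tau,s\omega)\,ds,
\end{equation}
with $B(0)=(f_2,f_3)$. The solution is global and smooth, by Lemma \ref{lem:red}. For a function $F(\tau,y)$ we set
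\[
(M_tF)(x)=\frac1{2it}\,e^{i|x|^2/4t}\,F\Big(\log|x|,\frac x{2t}\Big).
\]
Free waves correspond to profiles independent of $\tau$, since $\|e^{it\Delta}\varphi-M_t\widehat\varphi\|_2\to0$.

Our first result says that every such solution of \eqref{red} is realized by \eqref{sys}. There is no smallness assumption.

\begin{theo}\label{th1}
Let $p>4$, $\mu\in\R$, and let $f_2,f_3$ be smooth and supported in $\Omega$. There exist $T>0$ and a solution $\vec\psi\in C([T,\infty),H^2\cap\Sigma)$ of \eqref{sys} such that $\|\psi_1(t)\|_\infty\to0$ and, for every $\varepsilon>0$,
\[
\sum_{j=2}^3\|\psi_j(t)-M_tB_j\|_{H^2}
+\Big\|\psi_1(t)-\frac i{2|x|}\,n\Big(\log|x|,\frac x{2t}\Big)\Big\|_{L^2(|x|\ge2r_0t)}\le C_\varepsilon t^{-1+\varepsilon}.
\]
\end{theo}

The second result gives the outcome of the interaction when some signal, however weak, runs ahead of the pump.

\begin{theo}\label{th2}
In Theorem \ref{th1}, assume in addition that
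\begin{equation}\label{ahead}
f_3=0\ \text{ near }|y|=r_1,\qquad |f_2|^2+|f_3|^2>0\ \text{ for }r_0<|y|<r_1 .
\end{equation}
Then the solution constructed there has the following properties:\smallskip

\noindent\textup{(i)} it scatters in $H^1$ to a state $(\varphi_1,\varphi_2,0)$, and $|\widehat\varphi_2|^2=|f_2|^2+|f_3|^2$;\smallskip

\noindent\textup{(ii)} if $f_3\not\equiv0$, then $\limsup_{t\to\infty}t^c\|\psi_3(t)\|_2=\infty$ for every $c>0$.
\end{theo}

Our main result brings this back to the Cauchy problem at time zero.

\begin{theo}\label{th3}
Let $p>4$, $\mu\in\R$, and $X\in\{H^1,\Sigma\}$. Let $(0,0,u)$ be any scattering pump wave in $X$, with scattering state $(0,0,u_+)$. For every $\eta>0$ there is a solution $\vec\psi\in C([0,\infty),X)$ of \eqref{sys} with
\[
\|\vec\psi(0)-(0,0,u(0))\|_X<\eta,\qquad \lim_{t\to\infty}\|\psi_3(t)\|_{H^1}=0 .
\]
Moreover, $\vec\psi$ scatters in $H^1$ to a state $(\varphi_1,\varphi_2,0)$ such that
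\[
\|\varphi_2-u_+\|_{H^1}<\eta,\qquad \big|\|\varphi_1\|_2-\|u_+\|_2\big|<\eta,\qquad\|\nabla\varphi_1\|_2<\eta .
\]
\end{theo}

\begin{corollary}\label{cor}
Every nonzero scattering pump wave is unstable in $L^2$ under perturbations which are small in $X$. The map from initial data in $X$ to scattering states in $L^2$ is discontinuous at each such wave.
\end{corollary}

\begin{Rem}\rm
For $\mu=0$ any $u(0)\in X$ is allowed. For $\mu>0$ one may take any datum below the ground state threshold of \eqref{nls}, see \cite{FXC}. Unlike the instability of the standing pump in \cite{CCO1}, this one has no threshold in the amplitude or in the coupling constant. The weight in $\Sigma$ is the critical one: $\|x\vec\psi\|_2$ is invariant under the scaling $\lambda^2\vec\psi(\lambda x)$ of the quadratic system.
\end{Rem}

\begin{Rem}\rm
The transfer is very slow. If $f_2=O(\delta)$, Lemma \ref{lem:vol} gives $|B_2|\lesssim\delta e^{C\sqrt\tau}$. So the signal stays small until times of order $\exp(c\log^2(1/\delta))$, which exceed every power of $1/\delta$.
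\end{Rem}

\begin{Rem}\rm
We solve the system backward from infinity around an approximate solution, as in Ozawa \cite{Oz}. The main difficulty is the linearized flow. Gronwall's inequality gives growth like a power of $t$ proportional to the size of the pump, and the plasma wave acts as a potential of size about $t^{-1/2}$. Proposition \ref{prop:lin} bounds the growth by $t^{1/4}$, whatever the size of the pump. Its proof combines propagation observables, in the spirit of \cite{DG}, with a normal form correction, in the spirit of \cite{Sh}.
\end{Rem}

\begin{Rem}\rm
Theorem \ref{th3} produces particular seeds, and we do not claim that every small seed depletes the pump. The mass-critical power $p=4$, for which the self-interaction of the plasma wave is not perturbative, is not covered. Neither are other space dimensions.
\end{Rem}

\subsection{Physical background and motivations}
System \eqref{sys} is a reduction of the laser-plasma model of \cite{CC}. For the use of pump depletion in laser amplifiers, see \cite{MSF}. The mechanism behind \eqref{red} is the following. A pump quantum of frequency $\xi$ can split, conserving energy and momentum, into a signal quantum of frequency $\xi$ and a plasma quantum at rest. The signal moves with the pump and keeps stimulating the process. The plasma wave is left behind, so the process is not reversed. In the plane the waves have amplitude $1/t$, and the effect builds up like $\log t$.

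If the coefficient $1/4r$ were constant, \eqref{red} would be, on each ray, the integrable system of transient stimulated Raman scattering \cite{CS}, whose long time behavior was studied by Menyuk and Seidman \cite{MS}. The two identities used in Section \ref{sec:dep} are variable coefficient versions of its conservation laws. Integrability plays no role here.

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, $\langle u,v\rangle=\int u\cdot\overline v$, and $\widehat u$ for the unitary Fourier transform. We set $\cN(z)=|z|^{p-2}z$, which is $C^3$ and acts componentwise on vectors. The operator $J=x+2it\nabla$ commutes with $i\partial_t+\Delta$. Since $J=2ite^{i|x|^2/4t}\nabla e^{-i|x|^2/4t}$, gauge invariance gives
\begin{equation}\label{chain}
|J\cN(z)|\lesssim|z|^{p-2}|Jz|,\qquad |J\nabla\cN(z)|\lesssim|z|^{p-2}|J\nabla z|+|z|^{p-3}|Jz||\nabla z| .
\end{equation}

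\section{Preliminaries}

We begin with the Volterra structure of \eqref{red}.

\begin{Lem}\label{lem:vol}
Let $h(\tau,y)$ be a $C^1$ function of $\tau$ with values in $C(\Omega,\mathbb C^m)$, such that
\[
|\re(\overline h\cdot\partial_\tau h)|(\tau,r\omega)\le C_0|h(\tau,r\omega)|\int_r^{r_1}|h(\tau,s\omega)|\,ds .
\]
Then $\|h(\tau)\|_\infty\le\exp\big(2\sqrt{C_0r_1|\tau-\sigma|}\big)\|h(\sigma)\|_\infty$ for all $\tau,\sigma$.
\end{Lem}

\begin{proof}
For $\Lambda>0$, the quantity $N(\tau)=\sup_\Omega e^{\Lambda r}|h|$ satisfies $N(\tau)\le N(\sigma)+C_0\Lambda^{-1}|\int_\sigma^\tau N|$. Hence $\|h(\tau)\|_\infty\le e^{\Lambda r_1+C_0|\tau-\sigma|/\Lambda}\|h(\sigma)\|_\infty$, and we optimize in $\Lambda$.
\end{proof}

Let $C^k_\Omega$ be the space of $C^k$ functions on $\R^2$ supported in $\Omega$. Let $S(\tau,\sigma)$ be the propagator of the linearization of \eqref{red},
\begin{equation}\label{linred}
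\partial_\tau h=\frac1{4r}\big(\overline nh_3+B_3\overline{\nu[h]},\,-nh_2-B_2\nu[h]\big),\qquad
\nu[h]=\int_r^\infty(h_3\overline B_2+B_3\overline h_2)\,ds .
\end{equation}

\begin{Lem}\label{lem:red}
System \eqref{red} has a global smooth solution supported in $\Omega$, and
\begin{equation}\label{MR}
|B_2|^2+|B_3|^2=|f_2|^2+|f_3|^2,\qquad
\frac d{d\tau}\|B_3\|_2^2=-\frac14\int_{\mathbb S^1}|n(\tau,r_0\omega)|^2d\omega .
\end{equation}
For all $j,k\ge0$, $\varepsilon>0$, and $0\le\tau\le\sigma$,
\[
\|\partial_\tau^jB(\tau)\|_{C^k}\le Ce^{\varepsilon\tau},\qquad\|S(\tau,\sigma)\|_{C^k_\Omega\to C^k_\Omega}\le Ce^{\varepsilon\sigma}.
\]
The constants are uniform for $(f_2,f_3)$ in bounded subsets of $C^\infty_\Omega$.
\end{Lem}

\begin{proof}
The system is an ordinary differential equation in each $C_\Omega^k$. The first identity in \eqref{MR} is immediate and gives global existence in $C^0_\Omega$. The second follows from $4r\partial_\tau|B_3|^2=\partial_r|n|^2$.

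The local part $(\overline nh_3,-nh_2)$ of \eqref{linred} is skew-Hermitian. Thus Lemma \ref{lem:vol} applies to \eqref{linred}, with or without the terms in $\nu[h]$. Any derivative of order $k$ in $(r,\omega)$ of $B$, or of a solution of \eqref{linred}, solves one of these two equations with a source involving only derivatives of lower order. The bounds follow from Duhamel's formula and induction on $k$. Derivatives in $\tau$ are read from the equation.
\end{proof}

We shall use the following standard fact on \eqref{nls}, see \cite[Chapter 7]{CT} and \cite[Chapter 3]{Tao}.

\begin{Lem}\label{lem:wave}
Let $p>4$ and $X\in\{H^1,\Sigma\}$, and let $u\in C([0,\infty),X)$ solve \eqref{nls} and scatter in $X$ to $u_+$. For $v_+$ close to $u_+$ in $X$, there is a solution $v\in C([0,\infty),X)$ which scatters in $X$ to $v_+$. It is the only solution which scatters in $H^1$ to $v_+$, and $v(0)\to u(0)$ in $X$ as $v_+\to u_+$ in $X$.
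\end{Lem}

Indeed, $e^{it\Delta}v_+$ is small in $L^{2(p-2)}([T,\infty)\times\R^2)$ for $T$ large. One then solves by contraction in Strichartz spaces, using $\|\Gamma\cN(v)\|_{L^{4/3}_{t,x}}\lesssim\|v\|_{L^{2(p-2)}_{t,x}}^{p-2}\|\Gamma v\|_{L^4_{t,x}}$ for $\Gamma\in\{1,\nabla,J\}$, and one uses continuous dependence on $[0,T]$.

The next statement is the obstruction mentioned in the Introduction, in the spirit of \cite{ST}. It is not needed in the proofs.

\begin{Prop}\label{prop:obs}
If a solution of \eqref{sys} scatters in $H^1$ to $\vec\varphi$, then $\widehat\varphi_2\widehat\varphi_3=0$ a.e.
\end{Prop}

\begin{proof}
Let $h\in C_c^\infty(\R^2,\R)$ and $h_T=T^{-1}h(\cdot/T)$. We test the first equation with $h_T$, integrate over $[T,\lambda T]$, and let $T\to\infty$. Since $h_T\rightharpoonup0$ in $L^2$, $\|\Delta h_T\|_2=O(T^{-2})$, and $\|\psi_1(t)\|_{p-1}\to0$, only the quadratic term remains. It gives $\int_1^\lambda\int(\widehat\varphi_3\overline{\widehat\varphi_2})(y)h(2sy)\,dy\,ds=0$. We conclude by differentiating at $\lambda=1$.
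\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:one}

We fix
\[
\gamma=\min\{p-4,1/2\},\qquad b=1+\gamma/4 .
\]
In this section the constants are independent of the initial time $T$. Both the constants and the required size of $T$ are uniform for $(f_2,f_3)$ in bounded subsets of $C^\infty_\Omega$.

\subsection{The interaction region}
We work where $r\ge r_0/4$, with $\tau=\log|x|\ge0$ and $y=x/2t$. Let $\mathcal L=(\nabla_y+r^{-2}y\,\partial_\tau)^2$, which is the Laplacian in $y$ at fixed $t$, and let $\varkappa=ire^{-\tau}/2=i/4t$. Given functions $F_2,F_3,m$ of $(\tau,y)$, set
\[
\Psi_j=M_tF_j,\qquad W=\frac i{2|x|}\,m\Big(\log|x|,\frac x{2t}\Big).
\]
A direct computation gives the exact identities
\begin{equation}\label{exact}
\begin{aligned}
(i\partial_t+\Delta)W+\Psi_3\overline\Psi_2&=\frac1{4t^2}\big[\partial_rm+F_3\overline F_2+\varkappa\mathcal L(m/r)\big],\\
(i\partial_t+\Delta)\Psi_2+\Psi_3\overline W&=\frac itM_t\Big[\partial_\tau F_2-\frac{\overline mF_3}{4r}-\varkappa\mathcal LF_2\Big],\\
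(i\partial_t+\Delta)\Psi_3+W\Psi_2&=\frac itM_t\Big[\partial_\tau F_3+\frac{mF_2}{4r}-\varkappa\mathcal LF_3\Big].
\end{aligned}
\end{equation}
If the terms in $\varkappa$ are dropped, the brackets vanish for the solution of \eqref{red}. To cancel these terms to first order, define
\begin{gather*}
\nu_0=\int_r^\infty\varkappa\mathcal L(n/r)\,ds,\qquad
h_0=\varkappa\mathcal LB+\frac1{4r}(B_3\overline\nu_0,-B_2\nu_0),\\
c(\tau)=-\int_\tau^\infty S(\tau,\sigma)h_0(\sigma)\,d\sigma,\qquad \nu=\nu[c]+\nu_0 .
\end{gather*}
From now on $F=B+c$ and $m=n+\nu$. The function $c$ is supported in $\Omega$, and $\nu$ vanishes for $r\ge r_1$. By Lemma \ref{lem:red}, for every $\varepsilon>0$,
\begin{equation}\label{corr}
c,\ \nu\ \text{ and all their derivatives are }O(e^{-(1-\varepsilon)\tau}).
\end{equation}
The terms left in the brackets of \eqref{exact} are quadratic in $(c,\nu,\varkappa)$. So they are $O(t^{-2+\varepsilon})$ with all their derivatives. Hence the three expressions in \eqref{exact} are $O(t^{-3+\varepsilon})$ in $H^2(|x|>r_0t/2)$. We now fix $\varepsilon=\gamma/50$.

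\subsection{The plasma wave behind the pulse}
Let $\chi=\chi_0(x/2t)$, where $\chi_0$ is smooth, vanishes for $|y|\le r_0/4$, and equals $1$ for $|y|\ge r_0/2$. The commutator
\[
G=(i\partial_t\chi+\Delta\chi)W+2\nabla\chi\cdot\nabla W
\]
is supported in $r_0t/2\le|x|\le r_0t$, and $|\nabla^jG|\lesssim t^{-2-j+\varepsilon}$ for all $j$. Let $P$ be a Fourier multiplier with smooth symbol, equal to $1$ near the origin and supported in $|\xi|\le r_0/4$. We define $Z$ forward in time by
\begin{equation}\label{Z}
i\partial_tZ+\Delta Z+P\big(G+\mu\cN(Z)\big)=0,\qquad Z(T)=0 .
\end{equation}
The truncation prevents $Z$ from catching up with the pump.

\begin{Lem}\label{lem:Z}
For $T$ large, $Z$ exists on $[T,\infty)$ and satisfies
\begin{gather}
\|Z\|_2+t^{1/2}\|Z\|_\infty+t\|\nabla Z\|_\infty+\|JZ\|_\infty+\|J\nabla Z\|_2\lesssim t^\varepsilon,\label{Z1}\\
t\|\nabla^2Z\|_\infty+\|J\nabla Z\|_\infty\lesssim T^{-\gamma/4},\label{Z2}\\
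\|(1-P)\cN(Z)\|_{H^2}\lesssim t^{-2-\gamma/3},\label{Z3}\\
\|Z\|_{H^2(|x|>R)}\lesssim R^{-1-\gamma/2}\quad\text{for }R\ge2r_0t.\label{Z4}
\end{gather}
\end{Lem}

\begin{proof}
Equation \eqref{Z} is an ordinary differential equation in the space of functions in $\Sigma$ with spectrum in $|\xi|\le r_0/4$. Its solution continues as long as $\|Z\|_\infty$ is bounded. In Duhamel's formula, write $Z=Z_0+Z_1$, where $Z_0$ comes from $G$ and $Z_1$ from $\cN(Z)$. Note that $[J,P]$ is again a multiplier with smooth compactly supported symbol.

We have $\|e^{i\sigma\Delta}g\|_\infty\lesssim\min\{\|\widehat g\|_1,|\sigma|^{-1}\|g\|_1\}$. For $l\le1$, $j\le2$, and $T\le s\le t$, it follows that
\[
\|J^l\nabla^je^{i(t-s)\Delta}PG(s)\|_\infty\lesssim\frac{s^{l-j+\varepsilon}}{s^2+t},\qquad
\|J^l\nabla^je^{i(t-s)\Delta}PG(s)\|_2\lesssim s^{l-j-1+\varepsilon}.
\]
Integrating in $s$, we see that $Z_0$ satisfies \eqref{Z2}, and also \eqref{Z1} with some constant $C_0$.

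Assume that $Z$ satisfies \eqref{Z1} with the constant $2C_0$ up to time $t$. Then $|Z|\le1$ for $T$ large, so $|Z|^{p-4}\le|Z|^\gamma$. By \eqref{chain} and H\"older's inequality, $\cN=\cN(Z(s))$ obeys
\begin{equation}\label{NZ}
\|J\cN\|_1+s^{1/2}\|\cN\|_1+s\|\nabla\cN\|_1+s\|\cN\|_2+s\|J\nabla\cN\|_2\lesssim s^{-\gamma/2+4\varepsilon}\le s^{-\gamma/3}.
\end{equation}
The kernels of $e^{i\sigma\Delta}P$ and $e^{i\sigma\Delta}[J,P]$ are $O((1+|\sigma|)^{-1})$, and
\[
\int_T^t\frac{s^{-a-\gamma/3}}{1+t-s}\,ds\lesssim T^{-\gamma/4}t^{-a}\qquad\text{for }a\in\{0,\tfrac12,1\}.
\]
So the left-hand side of \eqref{Z1} for $Z_1$ is $O(T^{-\gamma/4})$, and \eqref{Z1} follows by continuity. Since $Z_1$ and $JZ_1$ have bounded spectrum, Bernstein's inequality gives \eqref{Z2}.

By the definition of $J$,
\begin{equation}\label{xZ}
|x||Z|\le|JZ|+2t|\nabla Z|\lesssim t^\varepsilon,\qquad 2t|\nabla^2Z|\le|J\nabla Z|+|x||\nabla Z| .
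\end{equation}
Therefore
\[
|\nabla^2\cN(Z)|\lesssim|Z|^{1+\gamma}|\nabla Z|^2+t^{-1}|Z|^{2+\gamma}|J\nabla Z|+t^{-1+\varepsilon}|Z|^{1+\gamma}|\nabla Z| ,
\]
which is $O(t^{-2-\gamma/2+4\varepsilon})$ in $L^2$. As $\|(1-P)g\|_{H^2}\lesssim\|\nabla^2g\|_2$, we get \eqref{Z3}.

For \eqref{Z4}, we split the source at $|x|=R/2$. If $0\le\sigma\le t$, nonstationary phase shows that the kernel of $e^{i\sigma\Delta}P$ and its derivatives are $O(|x|^{-k})$ on $|x|\ge r_0t$, for every $k$. So the inner part of the source, which contains $G$, contributes $O(R^{-k})$ for every $k$. By \eqref{xZ}, the outer part is $O(R^{-2-\gamma+4\varepsilon})$ in $L^2$. It acts during a time $t\lesssim R$, and \eqref{Z4} follows.
\end{proof}

Our approximate solution is
\[
\vec\psi^{\,a}=(V,\Psi_2,\Psi_3),\qquad V=\chi W+Z .
\]
Let $\mathcal E$ denote the left-hand side of \eqref{sys} evaluated at $\vec\psi^{\,a}$.

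\begin{Lem}\label{lem:app}
For $t\ge T$,
\begin{gather*}
\|\mathcal E\|_{H^2}\lesssim t^{-2-\gamma/3},\qquad\|\vec\psi^{\,a}\|_\infty\lesssim t^{-1/2+\varepsilon},\qquad\|\nabla\vec\psi^{\,a}\|_{W^{1,\infty}}\lesssim t^{-1+\varepsilon},\\
\|(t\partial_t+x\cdot\nabla)V\|_\infty\lesssim T^{-\gamma/4}.
\end{gather*}
\end{Lem}

\begin{proof}
Apart from the expressions in \eqref{exact}, the first of them multiplied by $\chi$, the components of $\mathcal E$ are
\[
(1-P)\big(G+\mu\cN(Z)\big)+\mu\big(\cN(V)-\cN(Z)\big),\qquad\Psi_3\overline Z+\mu\cN(\Psi_2),\qquad Z\Psi_2+\mu\cN(\Psi_3).
\]
We have $\|(1-P)G\|_{H^2}\lesssim t^{-3+\varepsilon}$. The terms $(1-P)\cN(Z)$, $\Psi_3\overline Z$, and $Z\Psi_2$ are handled by \eqref{Z3} and \eqref{Z4}. The other terms are supported in $r_0t/2\le|x|\le2r_1t$. On this set $\chi W$, $Z$, $\Psi_j$, and their first two derivatives are $O(t^{-1+\varepsilon})$, by \eqref{Z1}, \eqref{Z2}, and \eqref{xZ}. So these terms are $O(t^{-2-\gamma+4\varepsilon})$ in $H^2$.

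The second and third bounds follow from Lemma \ref{lem:Z}. For the last one, we note that $(t\partial_t+x\cdot\nabla)(\chi W)=O(t^{-1+\varepsilon})$ and that
\[
(t\partial_t+x\cdot\nabla)Z=-it\Delta Z+J\cdot\nabla Z+itP\big(G+\mu\cN(Z)\big),
\]
and we use \eqref{Z1} and \eqref{Z2}.
\end{proof}

\subsection{The linearized flow}
Write $\Psi_j=e^{i|x|^2/4t}a_j$. The functions $a_j$ are supported in $x/2t\in\Omega$, and $|a_j|\le A/t$ for a constant $A$ which need not be small. By the preceding estimates,
\[
\theta:=\sup_{t\ge T}\Big(\frac1t+\|V\|_\infty+\|(t\partial_t+x\cdot\nabla)V\|_\infty+t\sum_{j=2}^3\big(\|\partial_ta_j\|_\infty+\|\nabla a_j\|_{W^{1,\infty}}\big)\Big)
\]
tends to zero as $T\to\infty$. Let $U(t,s)$ be the real-linear propagator of
\begin{equation}\label{lin}
\begin{cases}
i\partial_te_1+\Delta e_1+\Psi_3\overline e_2+\overline\Psi_2e_3=0,\\
i\partial_te_2+\Delta e_2+\Psi_3\overline e_1+\overline Ve_3=0,\\
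i\partial_te_3+\Delta e_3+\Psi_2e_1+Ve_2=0.
\end{cases}
\end{equation}

\begin{Prop}\label{prop:lin}
There are $\theta_0,C>0$, depending only on $A,r_0,r_1$, such that if $\theta\le\theta_0$, then
\[
\|U(t,s)\|_{L^2\to L^2}\le C\max\{t/s,s/t\}^{1/4}\qquad\text{for all }t,s\ge T.
\]
\end{Prop}

\begin{proof}
The form $\im\langle e,e'\rangle$ is conserved by \eqref{lin}. So $U(t,s)$ and $U(s,t)$ have the same norm, and it is enough to go forward in time. The coefficients are bounded with all their space derivatives, so by density we may take Schwartz data.

\smallskip\noindent\textbf{Step 1: commutators.}
Set $z=(e_1,e^{-i|x|^2/4t}e_2,e^{-i|x|^2/4t}e_3)$. Then
\[
\partial_tz=\mathcal Gz+i\mathcal Cz,\qquad\mathcal G=-iH-t^{-1}\Pi\mathcal A,\qquad H=-\Delta-\mathcal V .
\]
Here $\Pi=\operatorname{diag}(0,1,1)$, the operator $\mathcal A=x\cdot\nabla+1$ is skew-adjoint, and
\[
\mathcal Vz=(0,\overline Vz_3,Vz_2),\qquad\mathcal Cz=(a_3\overline z_2+\overline a_2z_3,\ a_3\overline z_1,\ a_2z_1).
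\]
We use three large parameters $k\in\mathbb N$, $K$, and $\Lambda$, chosen below in terms of $A$ and $r_1$. The implicit constants may depend on them. Define
\[
\cR=K^2(H+K^2)^{-1},\qquad\cT=1-\cR=K^{-2}H\cR,\qquad\cR_0=K^2(K^2-\Delta)^{-1}.
\]
The operators $\cR$ and $\cT$ are self-adjoint and commute with $\Pi$. In operator norm, $\cR-\cR_0=O(\theta)$. Since $\cR_0$ is the convolution with a real kernel having finite first moment, $[\cR,\mathcal C]=O(\theta/t)$.

For an operator $O(t)$, let $\mathbf DO=\partial_tO-[\mathcal G,O]$. From $[x\cdot\nabla,\Delta]=-2\Delta$ we obtain
\[
\mathbf DH=\frac2t\Pi\Delta-\Big(\partial_t+\frac xt\cdot\nabla\Big)\mathcal V=-\frac2t\Pi H+O(\theta/t).
\]
Hence $\mathbf D\cR=-\mathbf D\cT=\frac2t\Pi\cR\cT+O(\theta/t)$. It follows that $w=\cT^kz$ and $v=\cR z$ satisfy
\begin{align}
\partial_tw&=\mathcal Gw+i\mathcal Cw-\frac{2k}t\Pi\cR_0w+O(\theta/t)z,\label{w}\\
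\partial_tv&=\mathcal Gv+i\mathcal Cv+\frac2t\Pi\cR\cT z+O(\theta/t)z.\label{v}
\end{align}
By the spectral theorem,
\begin{equation}\label{interp}
\|\cT z\|_2\le\|w\|_2^{1/k}\|z\|_2^{1-1/k},\qquad\text{and so}\qquad\|z\|_2^2\le C_1\big(\|v\|_2^2+\|w\|_2^2\big).
\end{equation}

\smallskip\noindent\textbf{Step 2: estimate for $w$.}
The terms of $\mathcal C$ containing $a_2$ are Hermitian, so \eqref{w} gives
\[
\frac d{dt}\|w\|_2^2=-4\im\int a_3\overline w_1\overline w_2-\frac{4k}t\langle\Pi\cR_0w,w\rangle+O(\theta/t)\|z\|_2^2 .
\]
We remove the high frequencies from the first term with the correction $I=\int a_3\overline w_1\overline{\cR_0w_2}$, which is $O(\theta)\|w\|_2^2$. When we differentiate $I$, the two Laplacians add up after an integration by parts, and $\Delta\cR_0=-K^2(1-\cR_0)$. The terms containing $V$, $\mathcal C$, $k/t$, $[\cR_0,\mathcal A]$, or a derivative of $a_3$ are all $O(\theta/t)\|z\|_2^2$. We are left with
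\[
\frac{dI}{dt}=2iK^2\int a_3\overline w_1\overline{(1-\cR_0)w_2}-\frac1t\int a_3\overline w_1\,x\cdot\nabla\overline{\cR_0w_2}+O(\theta/t)\|z\|_2^2 .
\]
We have $|x|\le2r_1t$ on the support of $a_3$, and $\|\nabla\cR_0\|\le K/2$. So the second term is at most $Ar_1Kt^{-1}\|w\|_2^2$ in modulus. Put $X=\|w\|_2^2-2K^{-2}\re I$. Using $\cR_0^2\le\cR_0$, we find
\begin{align*}
tX'&\le4A\|w_1\|_2\|\cR_0w_2\|_2-4k\|\cR_0w_2\|_2^2+\frac{2Ar_1}K\|w\|_2^2+C\theta\|z\|_2^2\\
&\le\Big(\frac{A^2}k+\frac{2Ar_1}K\Big)\|w\|_2^2+C\theta\|z\|_2^2 .
\end{align*}
We fix $k$ and $K$ so that the bracket is at most $1/8$.

\smallskip\noindent\textbf{Step 3: estimate for $v$.}
Let $\phi\ge0$ be a smooth nondecreasing function of $r$, constant near $0$ and near infinity, with $r\phi'\ge1$ on $[r_0,r_1]$. Put
\[
\Phi=e^{\Lambda\phi(|x|/2t)},\qquad Y=\int\Phi|v|^2\ge\|v\|_2^2 .
\]
The weight satisfies $(t\partial_t+x\cdot\nabla)\Phi=0$ and $t\partial_t\Phi\le-\Lambda\Phi\mathbf 1$, where $\mathbf 1$ is the indicator function of $\{x/2t\in\Omega\}$. The Hermitian terms cancel pointwise, and $|\nabla\Phi|\lesssim1/t$. So \eqref{v} gives
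\[
tY'\le\int\Phi\mathbf 1\big(4A|v_1||v_2|-\Lambda|v_1|^2\big)+C\big(\|\nabla v\|_2+\|\cT z\|_2+\theta\|z\|_2\big)\|z\|_2 .
\]
The integral is at most $4A^2Y/\Lambda$, and we take $\Lambda=32A^2$. Moreover, $\|\nabla v\|_2^2=K^2\langle\cT z,v\rangle+O(\theta)\|z\|_2^2$. By \eqref{interp} and Young's inequality, there is a constant $C_2$ such that
\[
tY'\le\frac18Y+\frac1{8C_1}\|z\|_2^2+C_2\|w\|_2^2+C\sqrt\theta\,\|z\|_2^2 .
\]

\smallskip\noindent\textbf{Step 4: conclusion.}
Let $\lambda=1+16C_2$. For $\theta$ small, the quantity $Y+\lambda X$ is equivalent to $\|z\|_2^2$, by \eqref{interp}. Steps 2 and 3 give
\[
t(Y+\lambda X)'\le\frac14Y+\frac5{16}\lambda\|w\|_2^2+C\sqrt\theta\,\|z\|_2^2\le\frac12(Y+\lambda X).
\]
Integrating this inequality proves the Proposition.
\end{proof}

Differentiating \eqref{lin} in $x$ produces source terms whose coefficients are $O(t^{-1+\varepsilon})$, by Lemma \ref{lem:app}. Two applications of Duhamel's formula then yield
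\begin{equation}\label{UH2}
\|U(t,s)\|_{H^2\to H^2}\lesssim(s/t)^{1/4}s^{2\varepsilon},\qquad T\le t\le s.
\end{equation}

\subsection{Proof of Theorem \ref{th1}}
We look for $\vec\psi=\vec\psi^{\,a}+e$, where $e$ is a fixed point of
\begin{equation}\label{fp}
e(t)\mapsto-\int_t^\infty U(t,s)\Big(i\big[\mathcal E+(e_3\overline e_2,e_3\overline e_1,e_1e_2)+\mu\cN(\vec\psi^{\,a}+e)-\mu\cN(\vec\psi^{\,a})\big](s)\Big)\,ds
\end{equation}
in the ball $\mathcal B=\{e:\|e(t)\|_{H^2}\le t^{-b}\text{ for a.e. }t\ge T\}$. The space $H^2$ is an algebra and $\cN$ is $C^3$, so
\[
\|\cN(\vec\psi^{\,a}+e)-\cN(\vec\psi^{\,a}+e')\|_{H^2}\lesssim\big(\|\vec\psi^{\,a}\|_{W^{2,\infty}}+\|e\|_{H^2}+\|e'\|_{H^2}\big)^{p-2}\|e-e'\|_{H^2}.
\]
By Lemma \ref{lem:app}, for $e\in\mathcal B$ the square bracket in \eqref{fp} is $O(s^{-2-\gamma/3})$ in $H^2$. Its Lipschitz constant with respect to $e$ is $O(s^{-1-\gamma/4})$. Since $2\varepsilon<\gamma/12$, estimate \eqref{UH2} shows that \eqref{fp} is a contraction of $\mathcal B$ for $T$ large. This gives a solution $\vec\psi\in C([T,\infty),H^2)$ with
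\begin{equation}\label{err}
\|\vec\psi(t)-\vec\psi^{\,a}(t)\|_{H^2}\le t^{-b}.
\end{equation}
The estimates of the Theorem follow from \eqref{err}, \eqref{corr}, \eqref{Z1}, and \eqref{Z4}.

It remains to prove the spatial decay. We claim that
\begin{equation}\label{tail}
\|\vec\psi(T)\|_{L^2(|x|>R)}\lesssim R^{-b}\qquad\text{for }R\ge8r_1T .
\end{equation}
Let $t_R=R/8r_1$. For $T\le t\le t_R$ and $|x|\ge R/2$ we have $\vec\psi^{\,a}=(Z,0,0)$. So $\|\vec\psi(t)\|_{H^2(|x|>R/2)}\lesssim t^{-b}$, by \eqref{Z4} and \eqref{err}. Take a smooth $0\le\zeta\le1$, equal to $0$ for $|x|\le R/2$ and to $1$ for $|x|\ge R$, with $|\nabla\zeta|\lesssim1/R$. Set
\[
\mathfrak m(t)=R^{-2b}+\int\zeta^4\big(|\psi_1|^2+|\psi_2|^2+2|\psi_3|^2\big).
\]
An integration by parts gives $\|\zeta\nabla\vec\psi\|_2^2\lesssim\mathfrak m^{1/2}t^{-b}$. The local conservation law for $Q_1+Q_2$ then gives
\[
|\mathfrak m'|\lesssim R^{-1}\mathfrak m^{1/2}\|\zeta\nabla\vec\psi\|_2\lesssim R^{-1}\mathfrak m^{3/4}t^{-b/2}.
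\]
We integrate on $[T,t_R]$ and use $\mathfrak m(t_R)\lesssim R^{-2b}$ and $b<2$. This yields $\mathfrak m(T)^{1/4}\lesssim R^{-b/2}$, which is \eqref{tail}. As $b>1$, we have $\vec\psi(T)\in\Sigma$, and this property is propagated by the flow. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:dep}

We first prove depletion for the asymptotic system. Let $\varrho=|f_2|^2+|f_3|^2$.

\begin{Prop}\label{prop:dep}
Assume \eqref{ahead}. As $\tau\to\infty$, we have $B_3(\tau)\to0$ uniformly and $B_2(\tau)\to B_2^+$ in $L^2$, where $|B_2^+|^2=\varrho$.

Suppose moreover that on some ray $f_j=\beta_j\vartheta$ for $r_0<r<r_1$, where $\vartheta$ is continuous and nonvanishing, $\beta_2>0$, and $\beta_3$ is real. Then on that ray $B_2(\tau)$ converges pointwise to $(\beta_2^2+\beta_3^2)^{1/2}\vartheta$.
\end{Prop}

\begin{proof}
Take $r_1'<r_1$ such that $f_3=0$ for $r\ge r_1'$. By uniqueness, $B_3=n=0$ there for all $\tau$. Fix $r_0'\in(r_0,r_1')$. We work on a ray, for $r\in I=[r_0',r_1']$, where $\varrho$ is bounded from below. All constants are uniform in the direction. Let
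\[
q=\frac{B_3\overline B_2}\varrho,\qquad h=\frac{|B_3|^2}\varrho,\qquad g=\frac1{4r},\qquad d=|q_r|^2+h_r^2 .
\]
Then $|q|^2=h(1-h)$, and \eqref{red} gives
\[
n_r=-\varrho q,\qquad q_\tau=gn(2h-1),\qquad h_\tau=-2g\re(n\overline q).
\]
The function $\Xi=(2h-1)q_r-2h_rq$ satisfies $\re(q\overline\Xi)=-h_r/2$ and $|\Xi|\le\sqrt d$. Differentiating the equations for $q$ and $h$ in $r$, we find $d_\tau=2\re((gn)_r\overline\Xi)$. We thus have the two identities
\begin{equation}\label{two}
\frac\varrho g\,h_\tau=\partial_r|n|^2,\qquad \frac{d_\tau}{g\varrho}=h_r+\frac{2g'}{g\varrho}\re(n\overline\Xi).
\end{equation}
For $\Lambda>0$ define
\[
\mathsf P=\int_Ie^{\Lambda r}\frac{\varrho h}g\,dr,\qquad\mathsf E=\int_Ie^{\Lambda r}\frac d{g\varrho}\,dr,\qquad\mathsf D=\int_Ie^{\Lambda r}|n|^2dr .
\]
We multiply \eqref{two} by $e^{\Lambda r}$ and integrate by parts. The boundary terms vanish at $r_1'$, because $h=n=0$ there, and they are nonpositive at $r_0'$. Hence, with $C_0$ independent of $\Lambda$,
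\[
\mathsf P'\le-\Lambda\mathsf D,\qquad\mathsf E'\le-\frac\Lambda{C_0}\mathsf P+C_0\sqrt{\mathsf E\mathsf D}.
\]
Choose $\Lambda=\max\{C_0,C_0^2\}$. Then
\[
\big(\mathsf E+(1+\tau)\mathsf P\big)'\le C_0\sqrt{\mathsf E\mathsf D}-\Lambda(1+\tau)\mathsf D\le\frac{\mathsf E}{4(1+\tau)} .
\]
So $\mathsf E\lesssim\tau^{1/4}$ and $\mathsf P\lesssim\tau^{-3/4}$ for $\tau\ge1$. It follows that
\[
\sup_Ih^{3/2}\le\frac32\int_Ih^{1/2}|h_r|\,dr\lesssim\sqrt{\mathsf P\mathsf E}\lesssim\tau^{-1/4},
\]
and that
\[
\int_\tau^{2\tau}\!\!\int_I|\partial_\sigma B_2|\,dr\,d\sigma\lesssim\int_\tau^{2\tau}\sqrt{\mathsf P\mathsf D}\,d\sigma\lesssim\tau^{1/2}\mathsf P(\tau)\lesssim\tau^{-1/4}.
\]
Thus, on $r\ge r_0'$, the function $B_3$ tends to zero uniformly, and $B_2$ converges in $L^1$, hence in $L^2$. For $r\le r_0'$ we have $|B|^2=\varrho$, which is uniformly small when $r_0'$ is close to $r_0$. This proves the first statement.

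For the second one, the form $B_j=\beta_j(\tau)\vartheta$ with real $\beta_j(\tau)$ is preserved by \eqref{red}. For large $\tau$ the function $\beta_2(\tau)$ has no zero on $I$, and it is positive at $r_1'$. So it is positive on $I$, and \eqref{MR} identifies its limit.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}.}
\textup{(i)} By Proposition \ref{prop:dep}, both $n$ and $\partial_\tau B$ tend to zero uniformly. Together with Theorem \ref{th1}, this gives $\psi_3(t)\to0$ and $e^{-it\Delta}\psi_2(t)\to\varphi_2$ in $L^2$, where $\widehat\varphi_2=B_2^+$. It also gives $\|\chi W\|_2\to0$.

We are left with $Z$. Let
\[
W_\infty(x)=\frac i{2|x|}\,n\Big(\log|x|,\frac{r_0x}{|x|}\Big),
\]
which belongs to $L^2(|x|>1)$ by \eqref{MR}. The function $n$ does not depend on $r$ for $r\le r_0$, so $iG=-(\partial_t\chi)W_\infty+O(t^{-2+\varepsilon})$ in $L^2$. Moreover,
\[
\|e^{-it\Delta}PG-G\|_2\lesssim t\|\nabla^2G\|_2\lesssim t^{-2+\varepsilon},
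\]
and $\|\cN(Z)\|_2$ is integrable in time by \eqref{NZ}. By Duhamel's formula,
\[
e^{-it\Delta}Z(t)=\big(\chi(T)-\chi(t)\big)W_\infty+\text{a convergent integral in }L^2 .
\]
So $e^{-it\Delta}Z(t)$ converges in $L^2$. Finally, $\vec\psi$ is bounded in $H^2$, by \eqref{err} and because $Z$ has bounded spectrum. All the limits therefore hold in $H^1$.

\smallskip
\textup{(ii)} Assume that $\|\psi_3(t)\|_2\lesssim t^{-c}$ with $0<c<1/2$. By Theorem \ref{th1}, the function $y\mapsto B_3(\log(2t|y|),y)$ is $O(t^{-c})$ in $L^2$. Interpolating with the $C^1$ bound of Lemma \ref{lem:red}, we get $\|B_3(\tau)\|_\infty\lesssim e^{-c\tau/3}$. But $h=B_3$ satisfies the hypothesis of Lemma \ref{lem:vol}. Hence $\|f_3\|_\infty\le e^{C\sqrt\tau}\|B_3(\tau)\|_\infty\to0$, and $f_3\equiv0$. \qed

\section{Proof of Theorem \ref{th3}}

\subsection{Choice of the seed}
Points have zero capacity in the plane, so $C_c^\infty(\R^2\setminus\{0\})$ is dense in the Fourier image of $X$. Choose $f_0$ in this class and close to $\widehat u_+$. Choose an annulus $\Omega$ whose interior contains the support of $f_0$. Let $\chi_1,\chi_2\ge0$ be smooth functions with the following properties. The function $\chi_1$ is supported in the interior of $\Omega$ and equals $1$ near $\operatorname{supp}f_0$. The function $\chi_2$ is positive exactly on the interior of $\Omega$.

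By Sard's theorem there are arbitrarily small $c\in\mathbb C\setminus\{0\}$ such that $\vartheta=f_0+c$ has finitely many zeros. They lie in $\operatorname{supp}f_0$. Put $f=\chi_1\vartheta$, and define $v_+$ by $\widehat v_+=f$. Then $v_+$ is as close to $u_+$ in $X$ as we wish. By Lemma \ref{lem:wave}, it is the scattering state of a solution $v\in C([0,\infty),X)$ of \eqref{nls}, with $v(0)$ as close to $u(0)$ as we wish. It is therefore enough to prove the Theorem with $v$ in place of $u$.

Let $\zeta\in C_c^\infty$ be nonzero at the zeros of $\vartheta$, and supported in small discs around them on which $\chi_1=1$. For $\delta\in[0,1]$ we take
\[
f_2=\delta(\chi_2\vartheta+\zeta),\qquad f_3=f .
\]
These data form a bounded subset of $C^\infty_\Omega$, and they satisfy \eqref{ahead} for $\delta>0$. Let $\vec\psi^{\,\delta}$ be the corresponding solutions of Section \ref{sec:one}. They are defined on an interval $[T,\infty)$ which does not depend on $\delta$.

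\subsection{Proof of Theorem \ref{th3}}
For $\delta=0$ we have $B=(0,f)$ and $n=\nu=c_2=0$, so $V=\Psi_2=0$. The map \eqref{fp} then preserves the subspace $e_1=e_2=0$. Hence $\vec\psi^{\,0}$ is a pump wave, and it scatters in $H^1$ to $(0,0,v_+)$. By Lemma \ref{lem:wave}, $\vec\psi^{\,0}=(0,0,v)$.

We claim that $\vec\psi^{\,\delta}(T)\to\vec\psi^{\,0}(T)$ in $\Sigma$ as $\delta\to0$. For each $t$, the approximate solutions converge in $L^2$ to the one for $\delta=0$. This follows from continuous dependence in \eqref{red} and \eqref{Z}, and from dominated convergence in the integral defining the corrector.

The family $\vec\psi^{\,\delta}(T)$ is bounded in $H^2$ and satisfies \eqref{tail} uniformly, with $b>1$. So it is precompact in $\Sigma$. Take a convergent subsequence. The solutions are uniformly bounded in $H^2$ on compact time intervals, so along this subsequence they converge in $H^1$, locally uniformly in time, to a solution on $[T,\infty)$. This solution satisfies \eqref{err} with the approximate solution for $\delta=0$. By \eqref{UH2}, its error is a fixed point of \eqref{fp} in $\mathcal B$. So it equals $\vec\psi^{\,0}$, which proves the claim.

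The solution $(0,0,v)$ exists on $[0,T]$. By continuous dependence, $\vec\psi^{\,\delta}$ extends to $[0,\infty)$ for small $\delta$, and
\[
\vec\psi^{\,\delta}(0)\to(0,0,v(0))\quad\text{in }X\text{ as }\delta\to0 .
\]
By Theorem \ref{th2}, for $\delta>0$ the solution $\vec\psi^{\,\delta}$ scatters in $H^1$ to a state $(\varphi_1^\delta,\varphi_2^\delta,0)$. In particular, $\|\psi_3^\delta(t)\|_{H^1}\to0$.

It remains to locate this state. On every ray which misses the support of $\zeta$, Proposition \ref{prop:dep} gives $\widehat\varphi_2^{\,\delta}=(\chi_1^2+\delta^2\chi_2^2)^{1/2}\vartheta$. On the other rays, $|\widehat\varphi_2^{\,\delta}|\le|f|+C\delta$. The set of their directions has arbitrarily small measure if the discs are small. Since $\widehat\varphi_2^{\,\delta}$ is supported in $\Omega$, we can fix $\zeta$ so that $\|\varphi_2^\delta-v_+\|_{H^1}<\eta$ for all small $\delta$.

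Finally, the potential energy of a scattering solution tends to zero. The conservation of $Q_1$ and $E$ thus gives, as $\delta\to0$,
\begin{gather*}
\|\varphi_1^\delta\|_2^2=Q_1(\vec\psi^{\,\delta})\to\|v_+\|_2^2,\\
\|\nabla\varphi_1^\delta\|_2^2=2E(\vec\psi^{\,\delta})-\int|y|^2\big(|f_2|^2+|f|^2\big)\to2E(0,0,v)-\|\nabla v_+\|_2^2=0 .
\end{gather*}
Any sufficiently small $\delta>0$ gives the required solution. \qed

\subsection{Proof of Corollary \ref{cor}}
For each $\eta>0$, the solution of Theorem \ref{th3} starts $\eta$-close to the pump wave in $X$. It satisfies $\|\psi_3(t)-u(t)\|_2\to\|u_+\|_2>0$, and the third component of its scattering state is $0$ instead of $u_+$. \qed

\end{document}
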